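# Joint Unitary Triangularization with Linearly Many Time Extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A common message can be sent to $K$ users of a Gaussian multiple-input multiple-output broadcast channel with scalar codes, provided that the channel matrices are jointly triangularized with constant diagonals. Khina, Livni, Hitron and Erez showed that for $n\times n$ matrices this is possible if many channel uses are processed together and $n^{K-1}-1$ of them are given up. In this paper the exponential overhead is removed. When $n$ is a prime power, an overhead linear in $K$ suffices. For every other $n$, an overhead quadratic in $K$ and polynomial in $n$ suffices. Conversely, the worst-case overhead is at least $(1-1/n)K-2$. It is further shown that, for every $n\ge2$, the number of channel uses needed to attain a fixed efficiency above $1/n$ is of order exactly $K$. The decompositions are obtained from all-pass filters whose zeros are selected by a Borsuk–Ulam argument.

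**Index Terms:** Geometric mean decomposition, physical-layer multicast, space–time processing, all-pass filters, Borsuk–Ulam theorem.

## I. Introduction

Linear processing can often turn a vector channel into scalar channels, for which good codes are readily available. For a single multiple-input multiple-output (MIMO) link, the geometric mean decomposition (GMD) [5], [6] brings the channel to triangular form with a constant diagonal. After successive interference cancellation, all streams then support the same rate.

When one message is intended for $K$ receivers, a single precoder has to do this for all of them. Khina, Kochman and Erez [2] obtained equal diagonals for two users. For more users, Khina, Livni, Hitron and Erez [1] (see also [3], [4]) showed that an exact decomposition may fail to exist, and constructed a nearly-optimal one, the $K$-GMD. It processes $N$ channel uses together and loses the equivalent of $n^{K-1}-1$ of them, where $n$ is the number of transmit antennas. We call this loss the *overhead*.

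**Example 1 (Sixteen Users).** Let $n=2$ and $K=16$, and suppose that 90% of the dimensions are to be retained. The construction of [1] needs $N=327{,}670$. We shall see that $N=160$ always suffices, and that $N\ge52$ is necessary for some matrices.

Reducing the number of time extensions was proposed as a problem in [1]. To our knowledge, the exponential bound has not been improved since, and no lower bound growing with $K$ has been given. Precoded integer forcing [7] serves any number of users, but it has a different receiver and guarantees capacity only to within a constant gap.

The purpose of this work is to determine how the number of time extensions must grow with $K$. The construction of [1] treats the users one after another, and each user multiplies the delay by $n$. We treat them all at once. The antenna streams are interleaved into one sequence, which is passed through a scalar all-pass filter. Delaying this sequence by one symbol shifts the diagonal of every user cyclically. A topological argument then yields a filter of low order for which the shift changes nothing, so that all diagonals are constant.

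Several ingredients are borrowed. Lossless filtering was used to average fading by Wornell [9], and the staggering of streams goes back to Foschini's diagonal layering [8]. Cyclic symmetry is used here as in Alon's necklace theorem [10]. Borsuk's theorem was applied to Blaschke products, for another purpose, by Fisher and Micchelli [11]. The topological tools are taken from [13]–[17].

Sections II–IV fix the notation and recall the model and the known result. Section V states the new results, and Section VI develops the all-pass construction. Section VII lists what remains open. The remaining proofs are in the appendices.

## II. Notation

- $K$ is the number of users, $N$ the number of time extensions, and $n\ge2$ the matrix dimension.
- Bold capitals denote $K$-tuples, $\mathbf A=(A_1,\dots,A_K)$. Direct sums and Kronecker products of tuples are taken user by user.
- $\mathcal A_k=I_N\otimes A_k$ is the time-extended matrix, and $e_1,\dots,e_n$ is the standard basis.
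- A *unit triangular* matrix is upper triangular with ones on its diagonal.
- $\varphi$ is Euler's function, and $\log$ is to base 2.
- $L^2$ refers to the unit circle with normalized measure, and $H^2\subset L^2$ is the Hardy space.
- A rational matrix function is *stable* if it has no pole in $|z|\le1$. It is *all-pass* if, in addition, it is square and unitary on $|z|=1$.
- $b_\lambda(z)=(z-\lambda)/(1-\bar\lambda z)$. A *Blaschke product* of degree $m\ge0$ is a unimodular constant times $m$ factors $b_\lambda$ with $|\lambda|<1$. For $|\lambda|=1$, $b_\lambda$ is the constant $-\lambda$.

## III. Channel Model

User $k$ receives
$$y_k=H_kx+z_k,\qquad k=1,\dots,K,$$
where $x\in\mathbb C^{n_t}$ has average power at most $P$, and $z_k$ is circularly-symmetric Gaussian with identity covariance. The channel matrices are known to all nodes. The common-message capacity is
$$C=\max_{C_x\succeq0,\ \operatorname{tr}C_x\le P}\ \min_k\ \log\det\big(I+H_kC_xH_k^\dagger\big).\tag{1}$$

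## IV. Space–Time Triangularization: Known Results

**Definition 1 ([1]).** Let $A_1,\dots,A_K$ be complex $n\times n$ matrices of determinant 1. An *$(N,\tilde n)$ $K$-GMD* consists of $nN\times\tilde n$ matrices $\mathcal U_1,\dots,\mathcal U_K,\mathcal V$ with orthonormal columns, such that every $\mathcal U_k^\dagger\mathcal A_k\mathcal V$ is unit triangular. Its *efficiency* is $\tilde n/(nN)$.

Keeping only the first $j$ columns gives an $(N,j)$ $K$-GMD.

**Definition 2.** The *overhead* $M^*(n,K)$ is the least integer $M\ge0$ such that every such tuple has an $(N,n(N-M))$ $K$-GMD for every $N>M$. Further, $N^*(n,K,\epsilon)$ is the least $N$ at which every such tuple has a $K$-GMD of efficiency at least $1-\epsilon$.

**Theorem 1 ([1, Theorem 4]).** $M^*(n,K)\le n^{K-1}-1$.

The following observation is used both for the rates and for the converse.

**Property 1.** In a $K$-GMD, let $\mathcal V_j$ consist of the first $j$ columns of $\mathcal V$. Put $\Delta_{j,k}=\det(\mathcal V_j^\dagger\mathcal A_k^\dagger\mathcal A_k\mathcal V_j)$ and $\Delta_{0,k}=1$. Then $\Delta_{j,k}\ge\Delta_{j-1,k}$.

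Indeed, $\Delta_{j,k}/\Delta_{j-1,k}$ is the squared distance of column $j$ of $\mathcal A_k\mathcal V$ from the span of the preceding columns. Column $j$ of $\mathcal U_k$ is a unit vector that is orthogonal to this span and has inner product 1 with column $j$ of $\mathcal A_k\mathcal V$.

## V. Nearly-Optimal $K$-GMD with Few Time Extensions

**Theorem 2 (Existence).**

(a) If $n=p^r$ with $p$ prime, then
$$M^*(n,K)\le 2r\varphi(n)\lceil K/2\rceil .$$
In particular, $M^*(n,K)\le(n-1)(K+1)$ for prime $n$.

(b) For every $n$,
$$M^*(n,K)\le 2n^5(\log n)^3(K+1)^2 .$$

Part (a) is proved in Section VI and part (b) in Appendix C. Part (a) improves on Theorem 1 for all $K\ge4$. The next theorem, proved in Appendix D, shows that its order in $K$ is optimal.

**Theorem 3 (Converse).** For every $n$, $K$ and $0<\delta<1/n$, there are positive diagonal matrices $A_1,\dots,A_K$ of determinant 1 such that every $(N,\tilde n)$ $K$-GMD of them satisfies
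$$N-\frac{\tilde n}{n}\ \ge\ (1-\delta)\left[K\Big(1-\frac N{\tilde n}\Big)-2\right].\tag{2}$$
Consequently, $M^*(n,K)\ge(1-1/n)K-2$.

For instance, $K/2-2\le M^*(2,K)\le K+1$. At a fixed efficiency, the order in $K$ is determined in all dimensions.

**Corollary 1 (Number of Time Extensions).** For every $n$ and $0<\epsilon<1-1/n$,
$$\frac1\epsilon\left[K\Big(1-\frac1{n(1-\epsilon)}\Big)-2\right]\le N^*(n,K,\epsilon)\le\left\lceil\frac{32\,n^5(K+1)}{\epsilon^3}\right\rceil .$$
Thus $N^*=\Theta(K)$ for fixed $n$ and $\epsilon$. If $n=p^r$, then also $N^*\le\big\lceil 2r\varphi(n)\lceil K/2\rceil/\epsilon\big\rceil$.

The proof is in Appendix E.

**Example 2 (Example 1 Revisited).** Table I compares the bounds for $n=2$.

| Number of users | 4 | 8 | 16 | 32 |
|---|---|---|---|---|
| Sufficient by [1] | 70 | 1,270 | 327,670 | $\approx2.1\times10^{10}$ |
| Sufficient by Theorem 2 | 40 | 80 | 160 | 320 |
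| Necessary by Corollary 1 | – | 16 | 52 | 123 |

*Table I. Time extensions for a $K$-GMD of efficiency 90%.*

For communication, the linear overhead is available for any number of antennas. The reason is that, as in [6], there may be more streams than antennas.

**Corollary 2 (Achievable Rates).** Let $n=p^r\ge n_t$, $M=2r\varphi(n)\lceil K/2\rceil$ and $N>M$. Linear precoding over $N$ channel uses, equal-rate capacity-achieving scalar Gaussian codes and successive cancellation achieve the common-message rate
$$R=\Big(1-\frac MN\Big)C .$$
For every $n_t$, one may choose $n$ so that $M\le2n_t(K+1)$.

*Proof.* Let $C_x$ attain (1), and let $W=[\,C_x^{1/2}\ \ 0\,]$ have $n$ columns. Put
$$F_k=H_kW,\qquad c_k=\det(I+F_k^\dagger F_k)^{1/n}\ge2^{C/n}.$$
Apply Theorem 2(a) to $A_k=c_k^{-1/2}(I+F_k^\dagger F_k)^{1/2}$. Transmit $(I_N\otimes W)\mathcal V\tilde x$, where $\tilde x$ has $n(N-M)$ independent unit-power entries. Since $\mathcal V\mathcal V^\dagger\preceq I$, the power per block is at most $NP$.

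Each user decodes the streams from last to first, with a minimum mean-square error filter at each step. Let $\mathcal F_k=I_N\otimes F_k$. The signal-to-interference-plus-noise ratio of stream $j$ at user $k$ satisfies
$$1+\mathrm{SINR}_{j,k}=\frac{\det(I+\mathcal V_j^\dagger\mathcal F_k^\dagger\mathcal F_k\mathcal V_j)}{\det(I+\mathcal V_{j-1}^\dagger\mathcal F_k^\dagger\mathcal F_k\mathcal V_{j-1})}=c_k\frac{\Delta_{j,k}}{\Delta_{j-1,k}}\ge2^{C/n},$$
by Property 1. Every stream therefore supports rate $C/n$. For the last claim, take a prime $n\in(n_t,2n_t]$. ∎

## VI. Triangularization via All-Pass Filters

### A. Preliminaries for the Proof of Theorem 2

**Definition 3 (Reduction).** Let $\mathbf A$ and $\mathbf B$ be tuples of $n\times n$ matrices. We say that $\mathbf A$ *reduces to $\mathbf B$ with depth $d$* if there are all-pass functions $V,U_1,\dots,U_K$, stable functions $O_1,\dots,O_K$, and a Blaschke product $b$ of degree at most $d-1$, such that
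$$A_kV(z)=U_k(z)O_k(z),\qquad O_k(0)=B_k,$$
and such that $bV^{-1}$ and all $bU_k^{-1}$ are stable.

These filters generally have infinite impulse responses. Nevertheless, they give exact decompositions of finite size.

**Lemma 1 (From Filters to Matrices).** Suppose that $\mathbf A$ reduces to $\mathbf B$ with depth $M+1$, and let $N>M$. Then there are $nN\times n(N-M)$ matrices $\mathcal U_k,\mathcal V$ with orthonormal columns such that $\mathcal U_k^\dagger\mathcal A_k\mathcal V$ is block upper triangular, with all diagonal blocks equal to $B_k$.

*Proof.* Multiplying $b$ by a power of $z$, we may assume that $\deg b=M$. The space $\mathcal X=H^2\ominus z^{N-M}bH^2$ has dimension $N$. An orthonormal basis of it identifies $\mathcal X\otimes\mathbb C^n$ with $\mathbb C^{nN}$, and multiplication by $A_k$ with $\mathcal A_k$.

The functions $z^iVe_a$, for $0\le i<N-M$ and $1\le a\le n$, are orthonormal. They lie in $\mathcal X\otimes\mathbb C^n$, because for every $h\in H^2\otimes\mathbb C^n$,
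$$\langle z^iVe_a,\ z^{N-M}bh\rangle=\langle z^ie_a,\ z^{N-M}(bV^{-1})h\rangle=0 .$$
Take them as the columns of $\mathcal V$, grouped in blocks by decreasing $i$. Define $\mathcal U_k$ from $U_k$ in the same way. Then
$$\langle A_kz^iVe_a,\ z^lU_ke_c\rangle=\langle z^iO_ke_a,\ z^le_c\rangle .$$
This vanishes for $l<i$ and equals $(B_k)_{ca}$ for $l=i$. ∎

**Lemma 2 (Rules for Reductions).**

(a) For constant unitary $U_k$ and $V$, the tuple $\mathbf A$ reduces to $(U_k^\dagger A_kV)_k$ with depth 1.

(b) A tuple of upper triangular $n\times n$ matrices reduces to the tuple of their diagonal parts with depth $n$.

(c) If $\mathbf A$ reduces to $\mathbf B$ with depth $d$, then $I_c\otimes\mathbf A$ reduces to $I_c\otimes\mathbf B$ with depth $d$. Under direct sums, depths add.

(d) Under composition of reductions, depths multiply.

The proof is in Appendix A.

**Remark 1.** Rules (b) and (d) extend the reordering stages of [1] from pure delays to all-pass filters. In these terms, the construction of [1] alternates $K$ single-matrix GMDs with $K-1$ uses of (b), which gives depth $n^{K-1}$.

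By Lemma 1, Theorem 2(a) follows from the next statement.

**Lemma 3 (Simultaneous Equalization).** Let $n=p^r$ and $M=2r\varphi(n)\lceil K/2\rceil$. Every $K$-tuple of $n\times n$ matrices of determinant 1 reduces to a unit triangular tuple with depth $M+1$.

We now describe the family in which the filter will be found. Let $\zeta=e^{2\pi i/n}$ and $\Gamma=\{1,\zeta,\dots,\zeta^{n-1}\}$. For a Blaschke product $\Theta(w)$, put
$$\eta[\Theta](w)=\Theta(\zeta w)/\Theta(w).$$
Let $\mathcal E$ be the set of all these functions, with the $L^2$ metric. It is closed under pointwise multiplication, which is continuous since its elements are unimodular. Moreover,
$$\eta[w\Theta]=\zeta\,\eta[\Theta],\tag{3}$$
so $\Gamma$ acts freely on $\mathcal E$ by scalar multiplication.

Call $\Theta$ *$M$-admissible* if $b(w^n)/\Theta(w)$ is a Blaschke product for some Blaschke product $b$ of degree at most $M$. Put
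$$\mathcal E_M=\{\zeta^j\eta[\Theta]:\ \Theta\text{ is $M$-admissible},\ j\in\mathbb Z\}.$$
Then $\mathcal E_M\,\mathcal E_{M'}\subset\mathcal E_{M+M'}$.

**Lemma 4.** Let $n=p^r$ and $M=2r\varphi(n)\lceil K/2\rceil$. Every continuous map $\mathcal E_M\to\mathbb R^K$ is constant on some orbit of $\Gamma$.

The proof is in Appendix B.

### B. Proof of Lemma 3

*Step 1: The filters.* Define $\Omega(z)$ by $\Omega e_1=ze_n$ and $\Omega e_j=e_{j-1}$ for $j\ge2$. Then $\Omega^n=zI$. Also, $\Omega$ is a contraction for $|z|\le1$ and is unitary for $|z|=1$. Hence, for every Blaschke product $\Theta$, the function
$$V(z)=\Theta(\Omega(z))$$
is all-pass. Take the inner–outer factorization
$$A_kV=U_kO_k,\tag{4}$$
in which $U_k$ is all-pass, $O_k$ and $O_k^{-1}$ are stable, and $O_k(0)$ is upper triangular with positive diagonal $\rho_{k,1},\dots,\rho_{k,n}$.

To construct it, suppose that $u^\dagger A_kV(\lambda)=0$ with $|\lambda|<1$ and $\|u\|=1$. Dividing on the left by the all-pass function $I-uu^\dagger+b_\lambda uu^\dagger$ preserves stability and removes one zero of the determinant from the disc. Repeat this until no zero is left, and finish with a QR decomposition at $z=0$.

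The function $\det O_k$ has neither zeros nor poles in the closed disc, and has modulus 1 on the circle. It is therefore constant, and
$$\prod_{j=1}^n\rho_{k,j}=1.\tag{5}$$

If $\Theta$ is $M$-admissible, with $b(w^n)=\Theta(w)\Theta'(w)$, then $bV^{-1}=\Theta'(\Omega)$ is stable. So is $bU_k^{-1}=O_k(bV^{-1})A_k^{-1}$. Thus (4) is a reduction of depth $M+1$, and it remains to make all $\rho_{k,j}$ equal to 1.

*Step 2: A scalar formula for the diagonal.* Let $\mathcal S_j$ be the set of $h\in H^2\otimes\mathbb C^n$ with $h(0)\in e_j+\operatorname{span}(e_1,\dots,e_{j-1})$. As in prediction theory [12],
$$\rho_{k,j}=\min_{h\in\mathcal S_j}\|A_kVh\|.\tag{6}$$
Indeed, $\|A_kVh\|=\|O_kh\|\ge\|O_k(0)h(0)\|$, and the $j$th entry of $O_k(0)h(0)$ is $\rho_{k,j}$. Equality holds for $h=\rho_{k,j}O_k^{-1}e_j\in\mathcal S_j$.

Now interleave the components by the unitary map $J:L^2\otimes\mathbb C^n\to L^2$,
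$$(Jh)(w)=\sum_{j=1}^nw^{n-j}h_j(w^n).$$
It turns $\Omega$ into multiplication by $w$, and hence $V$ into multiplication by $\Theta(w)$. It turns multiplication by a scalar function $\psi(z)$ into multiplication by $\psi(w^n)$. Finally,
$$J\mathcal S_j=\{w^{n-j}f:\ f\in H^2,\ f(0)=1\}.$$
For any measurable unimodular function $\theta$ on the circle, define
$$\gamma_k(\theta)=\log\ \inf\big\{\|JA_kJ^{-1}(\theta f)\|:\ f\in H^2,\ f(0)=1\big\}.$$
This is finite, because $A_k$ is invertible and $\|\theta f\|\ge1$. By (6),
$$\log\rho_{k,j}=\gamma_k(w^{n-j}\Theta).\tag{7}$$
Since $A_k$ commutes with scalar functions,
$$\gamma_k\big(\psi(w^n)\theta\big)=\gamma_k(\theta)\qquad\text{for every measurable unimodular }\psi.\tag{8}$$

*Step 3: Continuity.* For fixed $f$, the map $\theta\mapsto\theta f$ is $L^2$-continuous on unimodular functions, by dominated convergence. Hence $\gamma_k$, an infimum of continuous functions, is upper semicontinuous.

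For $\eta\in\mathcal E$, define a unimodular function $\theta_\eta$ by
$$\theta_\eta(\zeta^jw)=\prod_{l=0}^{j-1}\eta(\zeta^lw),\qquad 0\le\arg w<2\pi/n,\quad 0\le j<n.$$
The map $\eta\mapsto\theta_\eta$ is continuous, so $\bar\gamma_k(\eta)=\gamma_k(\theta_\eta)$ is upper semicontinuous on $\mathcal E$. If $\eta=\eta[\Theta]$, the product above equals $\Theta(\zeta^jw)/\Theta(w)$. Thus $\Theta/\theta_\eta$ is a function of $w^n$, and (8) gives $\bar\gamma_k(\eta[\Theta])=\gamma_k(\Theta)$. Now (3), (5) and (7) yield
$$\sum_{j=0}^{n-1}\bar\gamma_k(\zeta^j\eta)=0,\qquad\eta\in\mathcal E.\tag{9}$$
By (9), $\bar\gamma_k$ is the negative of a sum of upper semicontinuous functions. It is therefore also lower semicontinuous, and hence continuous.

*Step 4: Choice of the filter.* By Lemma 4, $(\bar\gamma_1,\dots,\bar\gamma_K)$ is constant on the orbit of $\eta[\Theta]$ for some $M$-admissible $\Theta$. By (9), the constant is zero. By (3) and (7), all $\rho_{k,j}$ equal 1. This proves Lemma 3 and Theorem 2(a). ∎

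## VII. Discussion and Open Problems

The number of time extensions needed for a $K$-GMD of fixed efficiency above $1/n$ grows linearly with $K$, in every dimension. In prime-power dimensions, the same holds for the overhead.

Three questions remain. First, when $n$ is not a prime power, we have only placed $M^*(n,K)$ between a linear and a quadratic function of $K$. Second, for prime $n$ the upper and lower bounds differ by a factor of about $n$. Third, unlike the construction of [1], ours is an existence proof. The filter is a solution of $(n-1)K$ real equations that do not depend on $N$, but we have no efficient algorithm that is guaranteed to find it.

## Appendix A: Proof of Lemma 2

For (a), take $b=1$.

For (b), take $V=U_k=\operatorname{diag}(1,z,\dots,z^{n-1})$ and $b=z^{n-1}$. The $(i,j)$ entry of $O_k=V^{-1}A_kV$ is $(A_k)_{ij}z^{j-i}$. So $O_k$ is a polynomial, and $O_k(0)$ is the diagonal part of $A_k$.

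For (c), take Kronecker products or direct sums of the filters. In the first case $b$ is unchanged. In the second, use the product of the Blaschke products.

For (d), let $(V,U_k,O_k,b)$ reduce $\mathbf A$ to $\mathbf B$ with depth $d$, and let $(V',U_k',O_k',b')$ reduce $\mathbf B$ to $\mathbf B'$ with depth $d'$. Put $\beta(z)=zb'(z)$. Composition with $\beta$ preserves both stability and the all-pass property. Write $O_k=B_k+zE_k$ with $E_k$ stable. Then
$$A_k\,V(\beta)V'=U_k(\beta)\big(B_k+\beta E_k(\beta)\big)V'=U_k(\beta)U_k'\,\Big[O_k'+z\,\big(b'(U_k')^{-1}\big)E_k(\beta)V'\Big].$$
The bracket is stable and equals $B_k'$ at $z=0$. The Blaschke product $b''=b(\beta)b'$ has degree at most $(d-1)d'+d'-1=dd'-1$. Finally,
$$b''\,\big(V(\beta)V'\big)^{-1}=\big(b'(V')^{-1}\big)\cdot(bV^{-1})(\beta)$$
is stable, and the same computation applies to $U_k(\beta)U_k'$. ∎

## Appendix B: Proof of Lemma 4

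Put $K'=\lceil K/2\rceil$ and $m=r\varphi(n)K'$, so that $M=2m$. Let $L=S^{2m+1}/\Gamma$ be the standard lens space, and let $L_0$ be its $2m$-skeleton. Let $Y\subset S^{2m+1}$ be the preimage of $L_0$, which is its universal cover.

Let $X$ be a circle with a disc attached by a map of degree $n$. Write $SP^jX$ for the quotient of $X^j$ by permutations. Adding a base point gives inclusions $SP^jX\subset SP^{j+1}X$, whose union is $SP^\infty X$. We use three known facts.

- **(F1)** (Dold–Thom [15].) $\pi_i(SP^\infty X)\cong H_i(X;\mathbb Z)$ for $i\ge1$. Hence $SP^\infty X$ has fundamental group $\mathbb Z/n$ and no higher homotopy groups.
- **(F2)** (Kallel–Salvatore [16, Theorem 1], applied to a complex with one cell in each of the dimensions 0, 1 and 2.) There are CW complexes $X=Z_1\subset Z_2\subset\cdots$ and homotopy equivalences $SP^jX\to Z_j$ compatible with the inclusions. The cells of $Z_j$ are indexed by $t\in\{0,1\}$ and $s\ge0$ with $t+s\le j$, and have dimension $t+2s$. Thus $Z_j$ is the $2j$-skeleton of $\bigcup_lZ_l$.
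- **(F3)** ([17, Section 2.7]; see also [14, Section 3].) The complex K-theory of $L$ is $KU^0(L)=\mathbb Z[\xi]/\big(1-\xi^n,(1-\xi)^{m+1}\big)$, where $\xi$ is the line bundle of the standard character of $\Gamma$.

*Step 1: A map from $X$ to $\mathcal E_2/\Gamma$.* For $|\lambda|\le1$, put $\eta_\lambda=\eta[b_\lambda]$. By dominated convergence, $\lambda\mapsto\eta_\lambda$ is continuous on the closed disc. We have $\eta_0=\zeta$, and $\eta_\lambda=1$ for $|\lambda|=1$. Define
$$\sigma_j(\lambda)=\eta_\lambda\,\eta_{\zeta\lambda}\cdots\eta_{\zeta^{j-1}\lambda},\qquad1\le j\le n.$$
The identity
$$\prod_{l=0}^{n-1}b_{\zeta^l\lambda}(w)=b_{\lambda^n}(w^n)$$
shows that $\sigma_j(\lambda)\in\mathcal E_1$ and that $\sigma_n(\lambda)=1$.

The path $t\mapsto\sigma_j(1-t)$, $0\le t\le1$, runs from $1$ to $\zeta^j$. It defines a loop $\ell_j$ in $\mathcal E_2/\Gamma$. For $j<n$, consider the map of the unit square
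$$(s,t)\mapsto\sigma_j(1-s)\,\eta_{\zeta^j(1-t)}\in\mathcal E_2 .$$
Its diagonal gives $\ell_{j+1}$, and its side $t=0$ gives $\ell_j$. Its side $s=1$ gives, modulo $\Gamma$, the loop $t\mapsto\eta_{\zeta^j(1-t)}$. Rotating the radius shows that this loop is homotopic to $\ell_1$ with fixed endpoints. Hence $[\ell_{j+1}]=[\ell_j][\ell_1]$ in $\pi_1(\mathcal E_2/\Gamma)$, and so $[\ell_1]^n=[\ell_n]=1$. Therefore $\ell_1$ extends to a based map $h:X\to\mathcal E_2/\Gamma$.

*Step 2: A map from $Y$ to $\mathcal E_{2m}$.* Multiplication in $\mathcal E/\Gamma$ is continuous and commutative. So $h$ extends to
$$h_m:SP^mX\to\mathcal E_{2m}/\Gamma,\qquad h_m(x_1,\dots,x_m)=h(x_1)\cdots h(x_m).$$
By (F2), the circle in $X$ generates $\pi_1(SP^mX)\cong\mathbb Z/n$. Its image $\ell_1$ lifts to a path from $1$ to $\zeta$ in the covering $\mathcal E_{2m}\to\mathcal E_{2m}/\Gamma$. Thus the monodromy $\pi_1(SP^mX)\to\Gamma$ is an isomorphism.

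By (F1), some map $L_0\to\bigcup_lZ_l$ induces an isomorphism of fundamental groups. By cellular approximation and (F2), it may be taken to land in $Z_m\simeq SP^mX$. Compose it with $h_m$ and lift to the coverings. This gives a continuous map
$$g:Y\to\mathcal E_{2m},\qquad g(\zeta y)=\zeta^ag(y),$$
with $a$ coprime to $n$. In particular, $g$ maps orbits onto orbits.

*Step 3: The Borsuk–Ulam argument.* Since $\mathbb R^K$ embeds in $\mathbb C^{K'}$, it suffices to show that every continuous $F:Y\to\mathbb C^{K'}$ is constant on some orbit. The following argument is that of Munkholm [13], in the form given by Crabb [14].

Suppose that no such orbit exists. Then the Fourier coefficients
$$\sum_{l=0}^{n-1}\zeta^{-jl}F(\zeta^ly),\qquad1\le j<n,$$
never vanish together. They define a nowhere-zero section of $K'$ copies of $\xi\oplus\xi^2\oplus\dots\oplus\xi^{n-1}$ over $L_0$. The K-theory Euler class of this bundle,
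$$\prod_{j=1}^{n-1}(1-\xi^j)^{K'},$$
therefore vanishes in $KU^0(L_0)$. The restriction $KU^0(L)\to KU^0(L_0)$ is injective, because $L/L_0$ is an odd-dimensional sphere. So the class vanishes in $KU^0(L)$.

Substitute $\xi=\zeta$ in (F3). Since $\prod_{j=1}^{n-1}(1-\zeta^j)=n$, we find that $(1-\zeta)^{m+1}$ divides $n^{K'}$ in $\mathbb Z[\zeta]$. As $n$ is a power of $p$, the norm of $1-\zeta$ is $p$. The norm of $n^{K'}$ is $p^{r\varphi(n)K'}=p^m$. Hence $p^{m+1}$ divides $p^m$, a contradiction. ∎

## Appendix C: Proof of Theorem 2 for General $n$

For prime powers, (b) follows from (a). Otherwise write $n=q_1\cdots q_s$, where the $q_i=p_i^{r_i}$ are powers of distinct primes, and put $n_i=n/q_i$. Then $q_i\le n/2$ and $s\le\sum_ir_i\le\log n$. We shall regroup several channel uses into blocks of prime size and determinant 1. Note that in dimension $q=p^r$, the depth in Lemma 3 is at most $rq(K+1)$.

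*Step 1: Choice of the prime.* By Bertrand's postulate, there is a prime $Q$ with $sn<Q\le2sn$. For $i\ge2$, choose $0\le\alpha_i<q_i$ with $\alpha_in_i\equiv Q\pmod{q_i}$. The integer $Q-\sum_{i\ge2}\alpha_in_i$ is positive and divisible by each of $q_2,\dots,q_s$, hence by $n_1$. Therefore
$$Q=\sum_{i=1}^s\alpha_in_i\qquad\text{with integers }\alpha_i\ge0 .$$

*Step 2: Diagonalization.* By QR decomposition and Lemma 2, $\mathbf A$ reduces with depth $n$ to a tuple $\mathbf D$ of positive diagonal matrices of determinant 1.

*Step 3: Regrouping.* Fix $i$, and split $\mathbf D$ into $n_i$ diagonal blocks of size $q_i$. A reduction remains valid if $A_k$ and $O_k$ are multiplied by the same scalar. We may thus normalize the determinants of a block, apply Lemma 3 and Lemma 2(b), and undo the normalization. This reduces the block to a tuple of positive scalar matrices with unchanged determinants, with depth $r_iq_i^2(K+1)$.

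Taking the direct sum and permuting coordinates, $\mathbf D$ reduces to $I_{q_i}\otimes\mathbf D^{(i)}$ with depth $nr_iq_i(K+1)$. Here $\mathbf D^{(i)}$ is a positive diagonal tuple of size $n_i$ and determinant 1.

Now take $Q$ copies of $\mathbf D$, and apply the $i$th reduction to $\alpha_in_i$ of them. This produces $\alpha_in$ copies of $\mathbf D^{(i)}$. Hence $I_Q\otimes\mathbf D$ reduces to $I_n\otimes\mathbf B$, where
$$\mathbf B=\bigoplus_i I_{\alpha_i}\otimes\mathbf D^{(i)}$$
has size $Q$ and determinant 1. The depth is at most
$$\sum_inr_iq_i(K+1)\le\tfrac12n^2(K+1)\log n .$$

*Step 4: Equalization.* By Lemma 3, $\mathbf B$ reduces to a unit triangular tuple with depth $Q(K+1)$. Altogether, $I_Q\otimes\mathbf A$ reduces to a unit triangular tuple with some depth
$$d\le\tfrac12n^3Q(K+1)^2\log n .$$
For $N>Qd$, apply Lemma 1 to $I_Q\otimes\mathbf A$ with $\lfloor N/Q\rfloor$ extensions, and leave the remaining channel uses idle. This gives
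$$\tilde n=nQ\big(\lfloor N/Q\rfloor-d+1\big)\ge n(N-Qd).$$
Since $Q\le2n\log n$, we conclude that $M^*(n,K)\le Qd\le2n^5(\log n)^3(K+1)^2$. ∎

## Appendix D: Proof of Theorem 3

*Step 1: The matrices.* For $t>1$ and $0\le s\le1$, put
$$g_t(s)=\frac{\ln(1-s+ts)}{\ln t}.$$
As a function of $s$, this is a continuous distribution function on $[0,1]$. For $s>0$, it tends to 1 as $t\to\infty$. It is nondecreasing in $t$, because $u\mapsto\ln(1-s+se^u)$ is convex and vanishes at $u=0$.

Start from $s_0=t_0=1$. For $k=1,\dots,K$, choose first $t_k>t_{k-1}$ and then $0<s_k<s_{k-1}$ such that
$$g_{t_k}(s_{k-1})\ge1-\delta/2,\qquad g_{t_k}(s_k)\le\delta/2 .$$
The intervals $W_k=(s_k,s_{k-1}]$ are disjoint, and the measure $dg_{t_k}$ has mass at most $\delta$ outside $W_k$. Set
$$A_k=t_k^{-1/(2n)}\operatorname{diag}\big(\sqrt{t_k},1,\dots,1\big).$$

*Step 2: The diagonal in terms of eigenvalues.* Consider any $(N,\tilde n)$ $K$-GMD of these matrices. The projection $\Pi=I_N\otimes e_1e_1^\dagger$ has rank $N$, and
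$$\mathcal A_k^\dagger\mathcal A_k=t_k^{-1/n}\big(I+(t_k-1)\Pi\big).$$
The eigenvalues of $S_j=\mathcal V_j^\dagger\Pi\mathcal V_j$ lie in $[0,1]$. For $s\in[0,1]$, let $\nu_j(s)$ be the number of them that exceed $s$, and put $\nu_0=0$. Then $\nu_j\le N$, and Cauchy interlacing gives $\nu_j-\nu_{j-1}\in\{0,1\}$. Summing over the eigenvalues $\mu$ of $S_j$, define
$$a_{j,k}=\sum_\mu g_{t_k}(\mu)=\int_0^1\nu_j\,dg_{t_k}\ \le N .$$
Then $\Delta_{j,k}=t_k^{\,a_{j,k}-j/n}$, so Property 1 gives
$$a_{j,k}-a_{j-1,k}\ge1/n .\tag{10}$$
Summing (10), we get $a_{j,1}\ge j/n$ and $a_{j,K}\le N-(\tilde n-j)/n$. Hence, for every $j$,
$$a_{j,K}-a_{j,1}\le N-\tilde n/n .\tag{11}$$

*Step 3: Most intervals contain an eigenvalue.* Fix $k$. Say that $j\in\{0,\dots,\tilde n\}$ *misses* $W_k$ if $S_j$ has no eigenvalue in it; in particular, $j=0$ misses $W_k$. For such $j$, the function $\nu_j$ is constant on $W_k$, with a value in $\{0,\dots,N\}$.

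Two such indices $j'<j$ cannot have the same value. Otherwise $\nu_j-\nu_{j-1}$ would vanish on $W_k$, giving $a_{j,k}-a_{j-1,k}\le\delta<1/n$, contrary to (10). So at most $N$ of the indices $1,\dots,\tilde n$ miss $W_k$. By averaging, there is a $j$ for which $S_j$ has eigenvalues in at least $K(1-N/\tilde n)$ of the intervals.

*Step 4: Conclusion.* For this $j$, each eigenvalue $\mu$ contributes $g_{t_K}(\mu)-g_{t_1}(\mu)\ge0$ to the left side of (11). If $\mu\in W_k$ with $2\le k\le K-1$, then $s_{K-1}<\mu\le s_1$, and the contribution is at least $1-\delta$. There are at least $K(1-N/\tilde n)-2$ such eigenvalues, which proves (2).

Finally, put $\tilde n=n(N-M^*)$ in (2), and let $N\to\infty$ and then $\delta\to0$. ∎

## Appendix E: Proof of Corollary 1

If $\tilde n\ge(1-\epsilon)nN$, then the left side of (2) is at most $\epsilon N$, and $N/\tilde n\le1/(n(1-\epsilon))$. Taking $N=N^*$ and letting $\delta\to0$ gives the lower bound. The bound for prime powers is immediate from Theorem 2(a).

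For general $n$, let $v=n^{-1/2}\sum_ie_i\otimes e_i$. By the arithmetic–geometric mean inequality,
$$\|(I_n\otimes A_k)v\|^2=\tfrac1n\operatorname{tr}(A_k^\dagger A_k)\ge1 .$$
So there is a unit vector $u_k$ with $u_k^\dagger(I_n\otimes A_k)v=1$. In other words, $n$ channel uses can be compressed to a single coordinate of gain 1 for all users.

Choose a prime $Q$ with $2n^3/\epsilon<Q\le4n^3/\epsilon$, and write $Q=an+c$ with $0\le c<n$. Then $S=a+cn$ channel uses can be compressed, with a common right factor, to
$$(I_a\otimes A_k)\oplus I_c ,$$
which has prime size $Q$ and determinant 1.

Let $N\ge32n^5(K+1)/\epsilon^3$. Since $nS\le Q+n^3$, the number
$$\tilde n=Q\big(\lfloor N/S\rfloor-(Q-1)(K+1)\big)$$
satisfies
$$\frac{\tilde n}{nN}\ \ge\ \frac{Q}{nS}-\frac{Q^2(K+1)}{nN}\ \ge\ 1-\frac{n^3}Q-\frac{Q^2(K+1)}{nN}\ \ge\ 1-\epsilon .$$
In particular $\tilde n>0$. Theorem 2(a), applied in dimension $Q$ with $\lfloor N/S\rfloor$ extensions and composed with the compression, gives an $(N,\tilde n)$ $K$-GMD of $\mathbf A$. ∎
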